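\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\M}{\operatorname{M}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Perfect matchings of trimmed augmented Aztec rectangles\\ with arbitrary side lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lai showed that a hexagon with sides $a,2a,b$ on a certain sub-grid of the square grid has $10^{2a^2}11^{\fl{a^2/2}}$ perfect matchings when $b\ge 2a$. We enumerate the perfect matchings for three arbitrary side lengths. Their number is symmetric in the sides, although the grid has no threefold symmetry. For sides $p\le q\le r$ it vanishes exactly when $q>2p$. Otherwise it is an explicit product of powers of $2$, $5$ and $11$ times an integer determinant of order $2p-q$. It is also a polynomial in $r$ of degree $(2p-q)(2q-p)$, whose leading coefficient is given by a product formula. A weighted version covers hexagonal dungeons with arbitrary sides.

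\bigskip\noindent\textbf{Keywords:} perfect matching, Aztec rectangle, non-intersecting paths, transfer matrix, continued fraction, hexagonal dungeon.
\end{abstract}

\section{Introduction and main results}

Place the vertices of the square grid at the points of $(\mathbb Z+\frac12)^2$, and let $\Lambda$ be the lattice generated by $(2,2)$ and $(2,-2)$. Around each point of $\Lambda$, merge three unit squares into a horizontal $1\times3$ \emph{brick} by deleting the two vertical edges nearest to that point. The result is the grid $B$ of \cite{Lai}. We call the unit square between two consecutive bricks of a row a \emph{link}.

For positive integers $p,q,r$, draw the hexagon with corners
\[
(0,0),\ (-2p,2p),\ (-2p-4r,2p),\ (-2p-2q-4r,2p-2q),\ (-2q-4r,-2q),\ (-2q,-2q).
\]
Take the vertices of $B$ that lie in its interior or on one of the two sides through $(0,0)$. In the top row and in the bottom row, discard the vertices that are western corners of bricks; this produces two zigzag cuts. Let $H_{p,q,r}$ be the subgraph of $B$ induced by the remaining vertices. Horizontal edges are forced along the two sides through $(0,0)$. Removing them, with their endpoints, from $H_{a,2a,b}$ leaves the trimmed augmented Aztec rectangle $TR_{a,b}$ of \cite{Lai}. We write $\M(G)$ for the number of perfect matchings of $G$.

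\begin{thm}[{Lai \cite[Theorem 1.1]{Lai}}]\label{old}
If $b\ge2a$, then $\M(TR_{a,b})=10^{2a^2}11^{\fl{a^2/2}}$.
\end{thm}

This is a counterpart of Blum's conjecture on hexagonal dungeons \cite[Problem 25]{Propp}, which was proved by Ciucu and Lai \cite{CL} and refined in \cite{Lai2}. Lai and Musiker \cite{LM1,LM2} later explained both formulas through the cluster algebra of the $dP_3$ quiver, and obtained weighted versions for a three-parameter family of contours. More recently, Berggren, Borodin and George \cite{BBG} inverted the Kasteleyn matrix for a large class of domains on general periodic graphs; see also \cite{Tau}. Their domains have one boundary zigzag path for each side of the Newton polygon. Our hexagons instead use three of the six zigzag classes, each of them twice.

The proofs in \cite{CL,Lai} cut the hexagon into two trapezoids and a part with a unique matching. This requires both the ratio $1:2$ and the inequality $b\geq2a$. We remove both hypotheses, and so treat on $B$ the full family of hexagons that MacMahon's formula treats on the honeycomb lattice.

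Write $\bar n\in\{0,1\}$ for the residue of $n$ modulo $2$, and identify scalars with scalar matrices. Set
\begin{equation}\label{unif}
\Xi=\begin{pmatrix}2&3+z\\3+z^{-1}&6+z+z^{-1}\end{pmatrix},\qquad
\Theta=\Xi+1,\qquad \Phi=\frac{z}{1-z}\,\Xi .
\end{equation}
Define column vectors $g_0,g_1,\dots$ by $g_{i+2}=(\Xi-10)g_i$ and
\[
g_0=\binom10,\ g_1=\binom{-2}1\quad(p\text{ odd}),\qquad
g_0=\binom1{1-z^{-1}},\ g_1=\binom{-2}{3z^{-1}-2}\quad(p\text{ even}).
\]
For $m\le2p$ and $n\ge0$ put
\begin{equation}\label{D}
y_i=\Phi^m\Theta^{-\fl{p/2}}g_i,\qquad
D_{p,m}(n)=\det\Big(\CT\; y_i(1/z)^{\mathsf T}\,\Phi^n\,y_j(z)\Big)_{m\le i,j<2p}.
\end{equation}
Here $\CT$ is the constant term of the Laurent expansion at $z=0$, and the empty determinant is $1$.

\begin{thm}\label{main}
The number $\M(H_{p,q,r})$ is a symmetric function of $p,q,r$. Assume that $p\le q\le r$.

(a) The graph $H_{p,q,r}$ has a perfect matching if and only if $q\le2p$.

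(b) If $q\le 2p$, then the matrix defining $D_{p,q}(r-q)$ has integer entries, and
\begin{equation}\label{maineq}
\M(H_{p,q,r})=2^{\bar q}\,10^{\fl{q^2/2}}\,11^{\fl{(q-p)^2/2}}\,D_{p,q}(r-q).
\end{equation}
\end{thm}

Theorem \ref{old} is the case of the empty determinant. For the other values of $b$ we find that $\M(TR_{a,b})=0$ exactly when $2b<a$, and that
\[
\M(TR_{a,b})=\begin{cases}
2^{\bar b}\,10^{\fl{b^2/2}}\,11^{\fl{(b-a)^2/2}}\,D_{a,b}(2a-b)&\text{if }a\le b\le2a,\\
2^{\bar a}\,10^{\fl{a^2/2}}\,11^{\fl{(a-b)^2/2}}\,D_{b,a}(a)&\text{if }a/2\le b\le a.
\end{cases}
\]
For example, $\M(H_{1,1,r})=20r-14$, so $\M(TR_{1,1})=26$. For $b=1,2,3,4$ the values of $\M(TR_{2,b})$ are $10^2$, $1951\cdot10^4$, $360396\cdot10^4$ and $121\cdot10^8$.

The count in Theorem \ref{old} is independent of $b$. Our second theorem shows what becomes of this property, and of the product formula, for other ratios. Let $h(n)=0!\,1!\cdots(n-1)!$, with $h(0)=1$.

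\begin{thm}\label{poly}
Let $p\le q\le2p$, and put $N=2p-q$ and $N'=2q-p$. For $r\ge q$, the number $\M(H_{p,q,r})$ is a polynomial in $r$ of degree $NN'$, with leading coefficient
\begin{equation}\label{lead}
\gamma\cdot10^{\fl{2(p^2-pq+q^2)/3}+NN'}\;11^{\fl{(q-p)^2/2}}\;\frac{h(N)\,h(N')}{h(p+q)}.
\end{equation}
Here $\gamma=1$, $2$ or $12$ according as $p+q\equiv0\pmod3$, $p+q\equiv\pm2\pmod6$ or $p+q\equiv\pm1\pmod 6$.
\end{thm}

We do not evaluate $D_{p,q}$ in closed form. Part (b) of the next result shows that an evaluation by powers of a fixed set of primes is impossible when $q<2p$.

\begin{cor}\label{sharp}
(a) For every $a\geq1$ we have $\M(TR_{a,2a-1})<\frac12\,10^{2a^2}11^{\fl{a^2/2}}$. Thus the bound $b\ge2a$ in Theorem \ref{old} cannot be lowered for any $a$.

(b) Fix $p\le q<2p$ and a positive integer $K$. For all but $O((\log R)^K)$ integers $r\in[q,R]$, the number $\M(H_{p,q,r})$ has a prime factor larger than $K$.
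\end{cor}

Section 2 states a weighted formula, from which our results are derived. In Section 3 we express the matching generating function by transfer matrices, and in Section 4 we construct a basis that makes most of the resulting determinant triangular. The weighted formula is proved in Section 5, and the results above in Section 6. Section 7 concerns hexagonal dungeons.

Block Toeplitz transfer matrices for periodic dimer models, and the simplifications caused by torsion points on the spectral curve, appear in \cite{BeD,BoD}. Continued fractions on elliptic curves, of the kind used in Section 6, are classical; see \cite{vdP}. Apart from the Lindstr\"om--Gessel--Viennot lemma \cite{GV} and urban renewal, our proofs are self-contained.

\section{A weighted family of hexagons}

Fix $u,s>0$. Give the horizontal edges of each link weight $u$, and its vertical edges weight $us$. Give weight $s$ to the four horizontal edges of each brick that meet its corners, and weight $1$ to all other edges. Let $\M_{u,s}(G)$ be the sum, over the perfect matchings of $G$, of the product of the edge weights. We normalize it by
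\[
Z(p,q,r)=\frac{\M_{u,s}(H_{p,q,r})}{u^{\sigma-r}s^{2\sigma-r}},\qquad \sigma=pq+qr+rp .
\]
Put
\[
A=\frac{1+s^2}{u},\qquad \nu=\frac{1+u}{s},\qquad \kappa=A(1+\nu^2),\qquad \delta=z-2+z^{-1},
\]
and replace \eqref{unif} by
\[
\Xi=\begin{pmatrix}A&A\nu+s(z-1)\\ A\nu+s(z^{-1}-1)&A\nu^2+\delta\end{pmatrix},\qquad
\Theta=\Xi+1,\qquad \Phi=\frac z{1-z}\,\Xi .
\]
We have $\Xi(1/z)^{\mathsf T}=\Xi(z)$ and $\operatorname{tr}\Xi=\kappa+\delta$. Since $As\nu-s^2=A+1$, we also have $\det\Xi=-\delta$. Hence
\begin{equation}\label{CH}
\det\Theta=\kappa+1,\qquad \Xi(\Xi-\kappa)=\delta\,\Theta,\qquad \Phi^2(\Xi-\kappa)=z\,\Xi\Theta .
\end{equation}
In particular, the entries of $\Theta^{-1}$ are Laurent polynomials in $z$.

We identify sequences indexed by $\mathbb Z$ with vectors of series in $z$, using the basis $e_{2j}=z^j\binom10$, $e_{2j+1}=z^j\binom01$. Let $f=se_0+e_1$. Define $g_{i+2}=(\Xi-\kappa)g_i$, starting from
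\begin{align*}
g_0&=e_0, & g_1&=(e_1-\nu e_0)/s &&\text{if $p$ is odd},\\
g_0&=(f-e_{-1})/s, & g_1&=(s+\nu)e_{-1}-\nu f&&\text{if $p$ is even}.
\end{align*}
Define $y_i$ and $D_{p,m}(n)$ by \eqref{D}. When $u=s=1$ we have $A=\nu=2$ and $\kappa=10$, and all definitions agree with those of Section 1.

\begin{thm}\label{key}
The function $Z(p,q,r)$ is symmetric in $p,q,r$. Let $p,q,r$ be positive integers in any order, and put $m=\min(q,r)$ and $n=|q-r|$. If $m>2p$, then $Z(p,q,r)=0$. If $m\le2p$, then
\begin{equation}\label{keyeq}
Z(p,q,r)=A^{\bar m}\,s^{2\bar p}\,\kappa^{\fl{m^2/2}}\,(\kappa+1)^{\fl{(m-p)^2/2}}\,D_{p,m}(n).
\end{equation}
If also $m\ge p$, then the entries of the matrix defining $D_{p,m}(n)$ lie in $\mathbb Z[u^{\pm1},s^{\pm1}]$.
\end{thm}

The grid $B$ is Model 3 of \cite{LM2}. Up to monomials, $\kappa$ and $\kappa+1$ are specializations of the quantities called $BC$ and $E$ there. The case $m=2p$, in which the hexagon splits, is essentially contained in \cite{Lai,LM2}. The new case is $m<2p$.

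\section{Transfer matrices}

Let $\bullet(i,j)$ be the vertex at $(-i-j-\frac12,\,j-i+\frac12)$, and let $\circ(i,j)$ be its eastern neighbor. The weights of the edges at $\circ(i,j)$ are listed below; $0$ marks a deleted edge.
\[
\begin{array}{c|cccc}
(i,j)&\bullet(i,j)&\bullet(i-1,j-1)&\bullet(i-1,j)&\bullet(i,j-1)\\\hline
(\text{odd},\text{even})&s&1&0&1\\
(\text{odd},\text{odd})&u&s&1&us\\
(\text{even},\text{even})&1&s&1&0\\
(\text{even},\text{odd})&s&u&us&1
\end{array}
\]
The indices of the vertices of $H_{p,q,r}$ satisfy $0\le j<2p+2r$ and $-2q\le j-i<2p$, with $0\le i<2q+2r$ for black vertices and $0<i\le2q+2r$ for white ones. The zigzag cuts remove $\bullet(i,i+2p-1)$ and $\circ(i,i-2q)$ for odd $i$. We call $i$ the \emph{column} and $j$ the \emph{height}. Put
\[
I_l=\{j:\ 2\max(0,l-q)\le j<2p+2\min(l,r)\}\qquad(0\le l\le q+r).
\]

Whenever a perfect matching pairs $\circ(i,j)$ with $\bullet(i',j')\ne\bullet(i,j)$, draw a step from $(i',j')$ to $(i,j)$. This is the usual bijection with families of vertex-disjoint paths.
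\begin{itemize}
\item The paths start at $(0,j)$, $j\in I_0$, and at the \emph{extra starts} $(2l+1,2l+1-2q)$, $q\le l<q+r$.
\item They end at $(2q+2r,j)$, $j\in I_{q+r}$, and at the \emph{extra ends} $(2l+1,2l+2p)$, $0\le l<r$.
\end{itemize}
Let $\rho(i,j)$ be the first weight in the relevant row of the table. We weight a step into $(i,j)$ by the weight of its edge divided by $\rho(i,j)$. The weight of a matching is then the weight of its path family times $\prod\rho(i,j)$, taken over all white vertices.

To compute this product, let $o_l=p+\min(l,r)-\max(0,l+1-q)$, and let $[l<r]$ be $1$ if $l<r$ and $0$ otherwise. Column $2l+1$ has $o_l$ white vertices of odd height and $o_l+[l<r]$ of even height. Column $2l+2$ has $o_l+[l<r]$ of each kind. Since $\sum_{l=0}^{q+r-1} o_l=\sigma-r$, we get
\begin{equation}\label{rho}
\prod\rho(i,j)=u^{\sigma-r}s^{2\sigma}.
\end{equation}

From now on $\Phi$ also denotes the $\mathbb Z\times\mathbb Z$ matrix whose entry $\Phi_{j',j}$ is the coefficient of $e_{j'}$ in the expansion of $\Phi e_j$ at $z=0$. This matrix is lower triangular. Let $\lambda$ be the column vector with $\lambda_j=1$ for even $j$ and $\lambda_j=\nu$ for odd $j$.

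The \emph{$l$th slab} consists of the steps into columns $2l+1$ and $2l+2$. For $S\subseteq I_l$ and $S'\subseteq I_{l+1}$, let $T_l(S',S)$ be the total weight of the disjoint path families in this slab that leave column $2l$ at the heights $S$ and terminate in column $2l+2$ at the heights $S'$. The extra start and the extra end of the slab must be used when they are present.

\begin{lem}\label{slab}
The weight $T_l(S',S)$ is zero unless the matrix below is square, and in that case
\begin{equation}\label{border}
T_l(S',S)=\det\begin{pmatrix}\frac{Au}{s}\lambda_{S'}&\Phi_{S',S}\\[2pt] \frac1s&\frac1u\lambda_S^{\mathsf T}\end{pmatrix}.
\end{equation}
The first column is included only if $l\ge q$, and the last row only if $l<r$.
\end{lem}

\begin{proof}
First allow paths at all heights. Encode initial weights in column $2l$ by $(E,O)^{\mathsf T}$, and the resulting path sums in the next two columns by $(E',O')^{\mathsf T}$ and $(E'',O'')^{\mathsf T}$. The table gives
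\[
sE'=zO+zO',\quad uO'=sE+O+usE',\quad E''=szO'+E',\quad sO''=uE'+usO'+E''.
\]
Solving these equations, we obtain
\[
E'=\frac{z(E+\nu O)}{u(1-z)},\qquad O'=\frac{sE+(1+uz)O}{u(1-z)},\qquad \binom{E''}{O''}=\Phi\binom EO .
\]
So the path sum from height $j\in I_l$ to height $j'$ is $\Phi_{j',j}$, and the path sum to the extra end is $\lambda_j/u$. From the extra start, the path sums up column $2l+1$ are $1$ at odd heights and $1/s$ at even heights. The last two of the four equations then give $\frac{1+s^2}{s}\lambda_{j'}=\frac{Au}s\lambda_{j'}$ at each height $j'\in I_{l+1}$ of column $2l+2$.

Next we check that disjoint families cannot leave $H_{p,q,r}$. Heights never decrease along a path, which settles the upper boundary for $l\geq r$ and the lower boundary for $l<q$. If $l<r$, a path can cross the upper boundary only through the extra end, which is occupied. If $l\ge q$, there is no step from $(2l,2l-2q)$ to $(2l+1,2l-2q)$, and none from $(2l+2,2l+1-2q)$ to $(2l+2,2l+2-2q)$. So no path passes below the extra start.

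By planarity, the starts (the extra one first, then $S$ upwards) are joined in order to the ends ($S'$ upwards, then the extra one). The Lindstr\"om--Gessel--Viennot lemma now gives \eqref{border}.
\end{proof}

Let $m=\min(q,r)$ and $n=|q-r|$. For $S\subseteq I_m$ define
\[
\omega(S)=u^m\,(T_{m-1}\cdots T_0)(S,I_0)\ \ge0 .
\]
Each of the first $m$ slabs absorbs one path. Hence $\omega(S)=0$ unless $|S|=2p-m$. The function $\omega$ depends only on $p$, $m$ and the weights.

\begin{lem}\label{glue}
We have
\begin{equation}\label{glueeq}
Z(p,q,r)=A^m\sum_{S,S'\subseteq I_m,\ |S|=|S'|}\omega(S')\,\det\big((\Phi^n)_{S',S}\big)\,\omega(S),
\end{equation}
and every term of the sum is non-negative.
\end{lem}

\begin{proof}
The expansions of $\Phi(z)$ at $0$ and at $\infty$ differ by $\Xi(1)\sum_{j\in\mathbb Z}z^j$, which corresponds to the matrix $A\lambda\lambda^{\mathsf T}$. Moreover $\Phi(z)=-z\Phi(1/z)^{\mathsf T}$ as rational functions. Therefore
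\begin{equation}\label{flip}
\Phi_{j',j}-A\lambda_{j'}\lambda_j=-\Phi_{j,\,j'-2}.
\end{equation}
Translate each $I_l$ so that it begins at $0$. The translations are even, so they preserve $\Phi$ and $\lambda$. There are three kinds of slabs after the first $m$.

If $r\le l<q$, then $T_l(S',S)=\det\Phi_{S',S}$.

If $q\le l<r$, take the Schur complement of the entry $1/s$ in \eqref{border} and use \eqref{flip}. This gives $T_l(S',S)=s^{-1}\det\Phi_{S,S'}$.

If $l\ge\max(q,r)$, subtract multiples of the first column of \eqref{border} from the other columns, use \eqref{flip}, and transpose. This gives $T_l(S',S)=(Au^2/s)\,T_{q+r-1-l}(S,S')$.

In the last two cases the computation gives the identity up to sign. The sign is $+$, since both sides are non-negative: the minors of $\Phi$ count disjoint path families.

As $\Phi$ is triangular, the $n$th power of its restriction to $I_m$ is the restriction of $\Phi^n$. By the Cauchy--Binet formula, the total weight of all path families is $(A/s)^ms^{-(r-m)}$ times the sum in \eqref{glueeq}. Multiplying by \eqref{rho} completes the proof.
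\end{proof}

\section{A triangular basis}

Throughout, $k=\fl{p/2}$ and $G_i=z^k\Theta^{-k}g_i$.

\begin{lem}\label{basis}
The vectors $G_0,\dots,G_{2p-1}$ form a basis of $\operatorname{span}(e_0,\dots,e_{2p-1})$. Their determinant has absolute value
\[
\Delta_p=s^{-\bar p}(\kappa+1)^{-\fl{p^2/4}}.
\]
\end{lem}

\begin{proof}
Let $W_p$ be the space of vectors that involve only the powers $z^{-k},\dots,z^{p-1-k}$. After a shift and a unitriangular change of basis, we must show that the $2p$ vectors $\Theta^ig_0,\Theta^ig_1$ with $-k\le i\le p-1-k$ lie in $W_p$ and have determinant $\pm\Delta_p$ there. With $\mu=A\nu-s$ and $\mu'=A\nu^2-1$, we have
\[
\Theta=\begin{pmatrix}\mu s&\mu+sz\\ \mu+sz^{-1}&\mu'+z+z^{-1}\end{pmatrix},\qquad
\Theta^*:=(\kappa+1)\Theta^{-1}=\begin{pmatrix}\mu'+z+z^{-1}&-\mu-sz\\ -\mu-sz^{-1}&\mu s\end{pmatrix}.
\]
For $F\in W_p$, let $(E_+,O_+)$ and $(E_-,O_-)$ be its coefficients of $z^{p-1-k}$ and of $z^{-k}$. Define
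\[
t^{(p)}(F)=(t_1,t_2,t_3,t_4)=(O_+,\ sE_-+O_-,\ E_+-sO_+,\ E_-).
\]
The map $t^{(p+2)}$ gives coordinates of determinant $\pm1$ on $W_{p+2}/W_p$. The matrices above show that $\Theta F,\Theta^*F\in W_{p+2}$ and
\begin{equation}\label{t}
t^{(p+2)}(\Theta F)=(t_1,t_2,0,0),\qquad t^{(p+2)}(\Theta^*F)=(0,0,t_3,t_4).
\end{equation}

We prove the lemma by induction from $p$ to $p+2$, together with two further claims:
\begin{enumerate}
\item[(i)] $(t_1,t_2)$ has determinant $\pm1$ on the pair $\Theta^{p-1-k}g_0,\ \Theta^{p-1-k}g_1$;
\item[(ii)] $(t_3,t_4)$ has determinant $\pm(\kappa+1)^{1-p}$ on the pair $\Theta^{-k}g_0,\ \Theta^{-k}g_1$.
\end{enumerate}
For $p=1$ all three statements are immediate. For $p=2$ we may replace $(g_0,g_1)$ by $(e_{-1},f)$, since the two pairs differ by a matrix of determinant $\pm1$. We have $t^{(2)}(e_{-1})=(0,1,0,0)$ and $t^{(2)}(f)=(1,0,0,0)$. The vectors $\Theta^*e_{-1}$ and $\Theta^*f$ lie in $W_2$, and their values of $(t_3,t_4)$ are $(-s,-\mu)$ and $(s\mu'-\mu,s)$. These have determinant $\mu s\mu'-\mu^2-s^2=\det\Theta=\kappa+1$. This proves the case $p=2$.

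By \eqref{t}, claims (i) and (ii) pass from $p$ to $p+2$, and the four new vectors multiply the determinant by $\pm(\kappa+1)^{-p-1}$. Finally, $\fl{(p+2)^2/4}-\fl{p^2/4}=p+1$.
\end{proof}

For a finitely supported vector $F$, write $\lambda(F)=\sum_j\lambda_jF_j=(1,\nu)F(1)$.

\begin{lem}\label{order}
Let $0\le l\le i<2p$. Then $\Phi^lG_i$ is a polynomial vector of degree less than $p+l$. We have $\lambda(\Phi^lG_i)=0$ if $l<i$, and
\[
\eta_i:=|\lambda(\Phi^iG_i)|=\kappa^{\,i-\fl{i/2}}\,(\kappa+1)^{\fl{i/2}-k}\,\big((\kappa+1)^{1-\bar p}/A\big)^{\bar\imath}.
\]
\end{lem}

\begin{proof}
Put $x=1-z$. The matrix $\Xi(1)$ has the simple eigenvalues $\kappa$ and $0$. So $\Xi$ has an eigenvalue $\xi=\kappa+O(x)$ with a left eigenvector $(1,\ell)$, where $\xi$ and $\ell$ are power series in $x$. From \eqref{CH} and the first column of $\Xi$ we find
\[
\xi=\kappa+\frac{\kappa+1}{\kappa}x^2+O(x^3),\qquad \ell=\nu-\frac sAx+O(x^2).
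\]
Let $\varphi(F)=(1,\ell)F$. Then $\varphi(g_0)=1+O(x)$ for both parities of $p$. If $p$ is odd, then $\varphi(g_1)=-x/A+O(x^2)$. If $p$ is even, then
\[
\varphi(g_1)=\Big(s\nu+\nu^2-\frac{s^2}A\Big)x+O(x^2)=\frac{\kappa+1}{A}\,x+O(x^2).
\]
Now
\[
\varphi(\Phi^lG_i)=z^{k+l}(\xi/x)^l(\xi+1)^{-k}(\xi-\kappa)^{\fl{i/2}}\varphi(g_{\bar\imath}).
\]
This series has order $i-l$, and for $l=i$ its constant term is $\pm\eta_i$.

For a polynomial vector $F$ we have $\lambda(F)=\varphi(F)|_{x=0}$. If this value is zero, then $\Xi(1)F(1)=0$, so $\Phi F$ is a polynomial vector of degree at most $\deg F+1$. The lemma follows by induction on $l$, starting from Lemma \ref{basis}.
\end{proof}

\section{Proof of Theorem \ref{key}}

\begin{proof}[Proof of Theorem \ref{key}]
The right side of \eqref{glueeq} is symmetric in $q$ and $r$. Reflection in the horizontal axis preserves the weights and interchanges $p$ and $q$. Hence $Z$ is symmetric in all three variables. If $m>2p$, then $\omega=0$ and $Z=0$.

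Assume that $m\le2p$. For $l<m$, let $\Phi_l$ be the submatrix of $\Phi$ with rows $I_{l+1}$ and columns $I_l$. By Lemma \ref{slab} and the Cauchy--Binet formula, $\omega(S)$ is the determinant of the following $2p$ linear forms in $F\in\mathbb R^{I_0}$:
\[
(\Phi_{m-1}\cdots\Phi_0F)_j\quad(j\in S),\qquad
\lambda(\Phi_{l-1}\cdots\Phi_0F)\quad(l=m-1,\dots,0).
\]
Evaluate these forms on the basis $G_0,\dots,G_{2p-1}$. By Lemma \ref{order}, $\Phi_{l-1}\cdots\Phi_0G_i=\Phi^lG_i$ for $l\le i$, and the $l$th form of the second group vanishes on $G_i$ for $i>l$. The matrix is therefore block triangular. Since $\Phi^mG_i=z^ky_i$, we obtain
\begin{equation}\label{omega}
\omega(S)=\pm\, C\,\det\big((z^ky_i)_j\big)_{j\in S,\ m\le i<2p},\qquad C=\frac{\eta_0\cdots\eta_{m-1}}{\Delta_p},
\end{equation}
where the sign does not depend on $S$. We have
\[
\sum_{i<m}(i-\fl{i/2})=\fl{m^2/4},\qquad \sum_{i<m}\fl{i/2}=\fl{(m-1)^2/4},
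\]
and, for both parities of $p$,
\[
\fl{(m-1)^2/4}-km+(1-\bar p)\fl{m/2}+\fl{p^2/4}=\fl{(m-p)^2/4}.
\]
Thus
\[
C=A^{-\fl{m/2}}\,s^{\bar p}\,\kappa^{\fl{m^2/4}}\,(\kappa+1)^{\fl{(m-p)^2/4}}.
\]
Substitute \eqref{omega} into \eqref{glueeq} and apply the Cauchy--Binet formula again. The scalar product of sequences $F$ and $F'$ is $\CT\,F(1/z)^{\mathsf T}F'(z)$, so $Z=A^mC^2D_{p,m}(n)$. As $2\fl{j^2/4}=\fl{j^2/2}$ for every integer $j$, this is \eqref{keyeq}.

Finally, let $m\ge p$ and $m'=\fl{m/2}$, so that $m'\ge k$. By \eqref{CH},
\[
y_i=z^{m'}\,\Xi^{m'}\,\Theta^{m'-k}\,\Phi^{\bar m}g_{i-2m'}.
\]
If $\bar m=1$, then $i-2m'\ge1$, so $\Xi g_{i-2m'}$ vanishes at $z=1$ and is divisible by $1-z$. In all cases $y_i$ is a Laurent polynomial vector with coefficients in $\mathbb Z[u^{\pm1},s^{\pm1}]$. The expansion of $\Phi$ has coefficients in the same ring.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{poly}}

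In this section $u=s=1$, so that $Z(p,q,r)=\M(H_{p,q,r})$. Theorem \ref{key} gives all of Theorem \ref{main} except the existence of a matching when $p\le q<2p$. It also gives the case $N=0$ of Theorem \ref{poly}. We therefore assume that $p\le q<2p$, and we put $m=q$ and $n=r-q$.

Since $\Phi(0)=\left(\begin{smallmatrix}0&0\\1&1\end{smallmatrix}\right)$, $\operatorname{tr}\Phi=(1+8z+z^2)/(1-z)$ and $\det\Phi=-z$, the eigenvalues of $\Phi$ are power series
\[
w=1+10z+O(z^2),\qquad w'=-z/w.
\]
The corresponding eigenvalues of $\Theta$ are $\theta=z^{-1}+O(1)$ and $11/\theta$. The spectral projections $P$ and $P'=1-P$ are power series in $z$. Write $P=v_Rv_L$, where $v_R$ and $v_L$ are right and left eigenvectors with $v_R(0)=(0,1)^{\mathsf T}$ and $v_L(0)=(1,1)$. Set
\[
T=\frac1{\theta-11}=z+O(z^2),\qquad \mathsf a(F)=z^{1-\bar p}\,v_LF,\qquad \mathsf b(F)=F(1/z)^{\mathsf T}v_R .
\]
For $i\geq0$ define the power series
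\[
\mathsf a_i=T^{\fl{i/2}}\,\mathsf a(g_{1-\bar\imath}),\qquad \mathsf b_i=T^{\fl{i/2}}\,\mathsf b(g_{1-\bar\imath}).
\]

\begin{lem}\label{scalar}
There is a power series $U=1+O(z)$, independent of $n$, such that for all $n\geq0$
\[
D_{p,q}(n)=\det\Big((-1)^q\,[z^{p+q-1}]\;U\,w^n\,\mathsf b_i\,\mathsf a_j\Big)_{0\le i,j<N}.
\]
\end{lem}

\begin{proof}
The $(i,j)$ entry in \eqref{D} is the constant term of
\[
(-z)^{-q}\,g_{\bar\imath}(1/z)^{\mathsf T}\,\Phi^{2q+n}\,\Theta^{-2k}\,(\Theta-11)^{\fl{i/2}+\fl{j/2}}\,g_{\bar\jmath}.
\]
Insert $1=P+P'$. The order of the $P'$ term is at least $q-2k$ plus the order of $g_{\bar\imath}(1/z)^{\mathsf T}P'g_{\bar\jmath}$. For odd $p$ this is at least $q-p+1$.

For even $p$, the vectors $g_0,g_1$ are combinations of $e_{-1}$ and $f=(1,1)^{\mathsf T}$. Since $P'(0)=\left(\begin{smallmatrix}1&0\\-1&0\end{smallmatrix}\right)$, we get $P'g_{\bar\jmath}=O(1)$ and $g_{\bar\imath}(1/z)^{\mathsf T}P'=O(z)$. As $P'^2=P'$, the order is again at least $q-p+1$.

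Hence only the $P$ term contributes. Replacing $i,j$ by $2p-1-i$, $2p-1-j$ turns it into
\[
(-1)^qz^{-q-1+\bar p}\,w^{2q+n}\,\theta^{-2k}\,T^{-2(p-1)}\,\mathsf b_i\mathsf a_j=(-1)^qz^{-(p+q-1)}\,Uw^n\,\mathsf b_i\mathsf a_j .\qedhere
\]
\end{proof}

\begin{lem}\label{cf}
Unitriangular changes of basis turn $(\mathsf a_i)$ and $(\mathsf b_i)$ into series of the form $\alpha_iz^i+O(z^{i+1})$ and $\beta_iz^i+O(z^{i+1})$. For every $N\ge0$,
\[
\prod_{i<N}|\alpha_i\beta_i|=\varepsilon_N\,10^{\fl{N^2/6}},
\]
where for $N\equiv0,1,\dots,5\pmod6$ the factor $\varepsilon_N$ is $1,1,12,5,12,1$ if $p$ is odd, and $1,6,2,5,2,6$ if $p$ is even.
\end{lem}

\begin{proof}
Consider the following sequences of period $6$:
\[
\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\\hline
c_j&3&5/9&12/5&5/8&4&1\\
d_j&22&5&22&5&22&5\\
Q_j&6&26/3&28/3&9&7&4
\end{array}
\]
They satisfy $Q_j+Q_{j+1}=2d_j/c_j$ and $c_{j+1}=c_{j-1}+(Q_j-d_j/c_j)/c_j$. Together with $d_{j+1}=d_{j-1}$, these relations say that the substitution $X\mapsto T/X-1/c_j$ takes the roots of
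\begin{equation}\tag{$\mathcal E_j$}
(c_{j-1}+d_{j-1}T)X^2+(1+Q_jT)X=T(c_j+d_jT)
\end{equation}
to the roots of $(\mathcal E_{j+1})$. Write the two roots of $(\mathcal E_j)$ as $X_j$ and $-1/c_{j-1}-Y_j$, where $X_j$ and $Y_j$ are power series vanishing at $T=0$. Then
\begin{equation}\label{frac}
X_j=\frac{T}{1/c_j+X_{j+1}},\qquad Y_j=\frac T{1/c_{j-2}+Y_{j-1}} .
\end{equation}
The products $\psi_i=X_jX_{j+1}\cdots X_{j+i-1}$ satisfy $\psi_{i+2}=T\psi_i-\psi_{i+1}/c_{j+i}$. So they arise from $1,X_j,T,TX_j,T^2,\dots$ by a unitriangular change, and $\psi_i$ has leading term $c_j\cdots c_{j+i-1}T^i$. The same holds for $Y_j$, with leading term $c_{j-2}c_{j-3}\cdots c_{j-i-1}T^i$.

We now identify the ratios $\mathsf a(g_0)/\mathsf a(g_1)$ and $\mathsf b(g_0)/\mathsf b(g_1)$. Up to a scalar factor, each of $\mathsf a$ and $\mathsf b$ has the form $F\mapsto(1,\ell)F(\zeta)$, where $(1,\ell)\Theta(\zeta)=\theta\,(1,\ell)$. Here $\zeta=z$ for $\mathsf a$, and $\zeta=1/z$ for $\mathsf b$. The first column of $\Theta$ and the second column of $\Theta^*$ give
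\[
3+\ell(3+\zeta^{-1})=\theta,\qquad -3-\zeta+3\ell=11\ell/\theta .
\]
Eliminating $\zeta$, we get
\begin{equation}\label{quad}
(3\theta-11)\ell^2-(\theta^2-4\theta+11)\ell+\theta(\theta-3)=0 .
\end{equation}

If $p$ is odd, each ratio is $1/(\ell-2)$. Putting $\theta=11+1/T$ in \eqref{quad} shows that it is a root of $(\mathcal E_0)$. At $z=0$, the values of $\mathsf a$ on $(g_0,g_1)$ are $(1,-1)$, and those of $\mathsf b$ are $(0,1)$. So the two ratios are $-1-Y_0$ and $X_0$, and
\[
|\alpha_i|=c_{-2}c_{-3}\cdots c_{-i-1},\qquad |\beta_i|=c_0\cdots c_{i-1}.
\]

If $p$ is even, each ratio is $(1-\chi)/(3\chi-2)$, where $\chi=\ell/(\zeta(1+\ell))=\theta/(1+\ell)-3$. By \eqref{quad},
\[
(2\theta-4)\chi^2-(\theta^2-10\theta+13)\chi+\theta-3=0 .
\]
Writing the ratio as $-\frac12-\frac25X$ turns this equation into $(\mathcal E_3)$. At $z=0$, the values of $\mathsf a$ on $(g_0,g_1)$ are $(-1,3)$, and those of $\mathsf b$ are $(1,-2)$. So the two ratios are $-\frac13+\frac25Y_3$ and $-\frac12-\frac25X_3$, and
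\[
|\alpha_i|=3\,(2/5)^{\bar\imath}\,c_1c_0\cdots c_{2-i},\qquad |\beta_i|=2\,(2/5)^{\bar\imath}\,c_3\cdots c_{i+2}.
\]

For $i=0,\dots,5$, the numbers $|\alpha_i\beta_i|$ are thus
\[
1,\ 12,\ \tfrac{25}6,\ 24,\ \tfrac{25}3,\ 100\quad(p\text{ odd}),\qquad
6,\ \tfrac13,\ 25,\ 4,\ 300,\ \tfrac{50}3\quad(p\text{ even}).
\]
Each list has product $10^6$. Since $c_0\cdots c_5=10$, increasing $i$ by $6$ multiplies $|\alpha_i\beta_i|$ by $100$. The stated formula therefore holds for $N\le5$, and both of its sides are multiplied by $10^{2N+6}$ when $N$ increases by $6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove positivity. For $0\le j<N$, we have $P'z^ky_{2p-1-j}=O(z^q)$. Also $Pz^ky_{2p-1-j}=V\mathsf a_j\,v_R$, where $V=1+O(z)$ does not depend on $j$. Since $N\le q$, the minor in \eqref{omega} for $S=\{1,3,\dots,2N-1\}$ is $\pm\alpha_0\cdots\alpha_{N-1}$. This is nonzero, so $\omega(S)>0$.

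Steps of constant height are available at all odd heights, so $\det\big((\Phi^n)_{S,S}\big)>0$. Thus the term $S'=S$ of \eqref{glueeq} is positive, and all other terms are non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Let $L=p+q-1$, and apply the changes of basis of Lemma \ref{cf} in Lemma \ref{scalar}. The coefficient $[z^j]w^n$ is a polynomial in $n$ with leading term $(10n)^j/j!$. So the $(i,j)$ entry becomes a polynomial in $n$ with leading term
\[
(-1)^q\,\beta_i\alpha_j\,\frac{(10n)^{L-i-j}}{(L-i-j)!}.
\]
Note that $L-i-j\ge3(q-p)+1>0$. Multiplying row $i$ by $(L-i)!$ and using the Vandermonde determinant, we get
\[
\det\Big(\frac1{(L-i-j)!}\Big)_{0\le i,j<N}=\pm\prod_{i<N}\frac{i!}{(L-i)!}=\pm\frac{h(N)h(N')}{h(p+q)} .
\]
Hence $D_{p,q}(n)$ is a polynomial of degree $N(L-N+1)=NN'$. Its values for $n\ge0$ are positive, so its leading coefficient is
\[
\varepsilon_N\,10^{\fl{N^2/6}+NN'}\,\frac{h(N)h(N')}{h(p+q)} .
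\]
We have $N\equiv q\pmod2$, $N\equiv-(p+q)\pmod3$ and $q^2/2+N^2/6=2(p^2-pq+q^2)/3$. Checking the residues of $N$ modulo $6$ gives
\[
2^{\bar q}\,\varepsilon_N\,10^{\fl{q^2/2}+\fl{N^2/6}}=\gamma\,10^{\fl{2(p^2-pq+q^2)/3}} .
\]
Now \eqref{lead} follows from \eqref{maineq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
(a) Take $p=a$ and $m=2a-1$. Then $\omega$ is supported on singletons, and we view it as a nonzero vector. By Lemmas \ref{slab} and \ref{glue},
\[
\M(TR_{a,2a-1})=2^{2a-1}\,\omega^{\mathsf T}\Phi\,\omega,\qquad \M(TR_{a,2a})=2^{2a}\,\lambda(\omega)^2 .
\]
Since $\Phi/z=\Xi+\Phi$, identity \eqref{flip} gives $\Phi+\Phi^{\mathsf T}=2\lambda\lambda^{\mathsf T}-\Xi$ as $\mathbb Z\times\mathbb Z$ matrices. For $|z|=1$ and $z\neq1$, the matrix $\Xi(z)$ is Hermitian with positive trace and determinant. Hence $\omega^{\mathsf T}\Xi\,\omega>0$ by Parseval's identity. Thus $\omega^{\mathsf T}\Phi\,\omega<\lambda(\omega)^2$, which is the claim.

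(b) By Theorems \ref{main} and \ref{poly}, the counts for $q\le r\le R$ are positive integers of size $O(R^{NN'})$, and each value occurs at most $NN'$ times. Only $O((\log R)^K)$ integers of this size have no prime factor larger than $K$.
\end{proof}

\section{Relation with hexagonal dungeons}

Exactly $\sigma-r$ links have their centers inside our hexagon, one for each white vertex with two odd indices. All of them are faces of $H_{p,q,r}$, and no other link has an edge in the graph. In each of these links, delete the four edges, draw a smaller square inside, and join its corners to the four old corners. Call the resulting unweighted graph $HD_{p,q,r}$.

This is a hexagonal portion of the square--hexagon--dodecagon lattice. The replacement reverses the one used in \cite[Section 7]{Lai} to pass from the dual graph of Blum's dungeon to a weighted $TR_{a,b}$. We therefore take $HD_{p,q,r}$ as the graph of the hexagonal dungeon with sides $p,q,r$.

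\begin{cor}
Let $\{p,q,r\}$ be labeled so that $p\le q\le r$. In whichever order these sides are placed, the dungeon graph has a perfect matching if and only if $q\le2p$. In that case
\[
\M(HD_{p,q,r})=4^{\bar q}\,13^{\fl{q^2/2}}\,14^{\fl{(q-p)^2/2}}\,D_{p,q}(r-q),
\]
where $D_{p,q}$ is evaluated at $u=\frac12$, $s=1$. In particular, the count is divisible by $13^{\fl{q^2/2}}\,7^{\fl{(q-p)^2/2}}$.
\end{cor}

\begin{proof}
Urban renewal (see \cite[Section 7]{Lai}) replaces a square with four legs, all of weight $1$, by a square with edge weights $\frac12$ on the outer ends of the legs. It divides the matching generating function by $2$. Hence
\[
\M(HD_{p,q,r})=2^{\sigma-r}\,\M_{1/2,1}(H_{p,q,r})=Z(p,q,r)\big|_{u=1/2,\ s=1}.
\]
For these weights $A=4$ and $\kappa=13$, and the entries of the determinant lie in $\mathbb Z[\frac12]$. Apply Theorems \ref{key} and \ref{main}(a).
\end{proof}

For $q=2p$ this is Blum's value $13^{2p^2}14^{\fl{p^2/2}}$, established in \cite{CL}.

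We close by noting that the exponents in \eqref{maineq} are lower bounds for the valuations of $\M(H_{p,q,r})$, and need not be exact. For example, $D_{2,2}(0)=4700$ when $u=s=1$. Determining the exact powers of $2$, $5$ and $11$ is left open.

\begin{thebibliography}{99}

\bibitem{BBG} T. Berggren, A. Borodin and T. George, \emph{Dimer models on astroidal zig-zag graphs}, arXiv:2605.03896.

\bibitem{BeD} T. Berggren and M. Duits, \emph{Correlation functions for determinantal processes defined by infinite block Toeplitz minors}, arXiv:1901.10877.

\bibitem{BoD} A. Borodin and M. Duits, \emph{Biased $2\times2$ periodic Aztec diamond and an elliptic curve}, arXiv:2203.11885.

\bibitem{CL} M. Ciucu and T. Lai, \emph{Proof of Blum's conjecture on hexagonal dungeons}, J. Combin. Theory Ser. A \textbf{125} (2014), 273--305.

\bibitem{GV} I. Gessel and G. Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

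\bibitem{Lai} T. Lai, \emph{On the numbers of perfect matchings of trimmed Aztec rectangles}, arXiv:1504.00291.

\bibitem{Lai2} T. Lai, \emph{Proof of a refinement of Blum's conjecture on hexagonal dungeons}, Discrete Math. \textbf{340} (2017), 1617--1632.

\bibitem{LM1} T. Lai and G. Musiker, \emph{Beyond Aztec castles: toric cascades in the $dP_3$ quiver}, arXiv:1512.00507.

\bibitem{LM2} T. Lai and G. Musiker, \emph{Dungeons and dragons: combinatorics for the $dP_3$ quiver}, arXiv:1805.09280.

\bibitem{vdP} A. J. van der Poorten, \emph{Elliptic curves and continued fractions}, arXiv:math/0403225.

\bibitem{Propp} J. Propp, \emph{Enumeration of matchings: problems and progress}, in: New Perspectives in Algebraic Combinatorics, Cambridge Univ. Press, 1999, 255--291.

\bibitem{Tau} \emph{Tau functions in the dimer model}, preprint, arXiv:2612.18992.

\end{thebibliography}
\end{document}
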